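\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ilimit}{\varprojlim}
\newcommand{\SP}{{\sf SP}}

\begin{document}

\title{Homology of Free Abelianized Extensions and Limits of Functors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G=F/R$ be a torsion-free group, with $F$ free. The odd torsion in the integral homology of $F/[R,R]$ was described by Kov\'acs, Kuz'min and St\"ohr in 1991. We determine the $2$-torsion in every degree, by an argument which treats all primes alike. The torsion subgroup turns out to be the limit of the homology functor over the category of free presentations of $G$, and it is an explicit sum of mod $p$ homology groups of $G$. As a consequence, the integral homology groups of all free solvable groups of finite rank are obtained.
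\end{abstract}
\maketitle

\section{Introduction}

Let $G=F/R$, where $F$ is a free group. The group $\Phi:=F/\gamma_2(R)$ is called a \emph{free abelianized extension} of $G$. It is an extension of $G$ by the relation module $R_{ab}$. Free metabelian groups, and more generally free solvable groups, are of this form. Although $\Phi$ is torsion-free, its homology need not be. This came to light when C.~K.~Gupta \cite{Gu} found elements of order two in free centre-by-metabelian groups. It is now known that the torsion subgroup of $H_2(\Phi)=\gamma_2(R)/[\gamma_2(R),F]$ is $H_4(G,\Z/2)$ whenever $G$ has no involutions (\cite{Ku77}, \cite{Ku88}, \cite{St87}).

The study of $H_n(\Phi)$ for all $n$ was begun by Yu.~V.~Kuz'min \cite{Ku88} and continued in \cite{HS}. The best general result is that of Kov\'acs, Kuz'min and St\"ohr \cite{KKS}: for torsion-free $G$, it describes the \emph{odd} torsion of $H_n(\Phi)$ through the mod $p$ homology of $G$. The prime $2$, at which the phenomenon was discovered, is not covered. To our knowledge the $2$-torsion has not been determined for general $n$, even for free metabelian groups.

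We solve this problem by regarding $H_n(\Phi)$ as a functor of the presentation. Limits of such functors recover group homology and derived functors (\cite{EM}, \cite{IM}). Mikhailov and Passi \cite{MP} used them to describe the fourth dimension quotient and the third Fox quotient; see \cite{Mi} for higher dimension quotients. We borrow their plan. The given functor is mapped to a monoadditive one, whose limit vanishes. The kernel is then shown to depend only on $G$, and is evaluated by means of a Koszul complex.

To carry out this plan for $H_n(\Phi)$, one has to control the spectral sequence
\begin{equation}\label{ss}
E^2_{i,j}=H_i(G,B\otimes\Lambda^jR_{ab})\Rightarrow H_{i+j}(\Phi,B),
\end{equation}
where $B$ is a $G$-module. We do this without computing any differential, by using symmetric products of the Cayley graph of $G$. Write $A_G$ for the coinvariants of a $G$-module $A$, and $t_pA$ for the $p$-primary torsion of an abelian group $A$.

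\begin{theorem}\label{th1}
Let $G=F/R$ be any group, $p$ any prime and $n\geq2$.
\begin{itemize}
\item[(a)] If $p\nmid n$, then $t_pH_n(\Phi)=0$.
\item[(b)] If $p\nmid n-1$, then the map $(\Lambda^nR_{ab})_G\to H_n(\Phi)$ induced by $R_{ab}\hookrightarrow\Phi$ becomes an isomorphism on tensoring with $\Z_{(p)}$.
\item[(c)] In \eqref{ss}, $E^3_{i,j}=0$ for all $i\geq2$. In particular, $E^3=E^\infty$.
\end{itemize}
\end{theorem}

For positive multiples $n$ of $p$, define polynomials $f_{n,p}(x)=\sum_ia_i(n,p)x^i$ by
\begin{equation}\label{gen}
1+(1+x^{-1})\sum_{n}f_{n,p}(x)z^n=\prod_{k\geq1}\frac{1+xz^{p^k}}{1-x^2z^{p^k}}.
\end{equation}
Their coefficients are non-negative integers (Lemma \ref{add}). Our main result is the following.

\begin{theorem}\label{th2}
Let $n\geq2$, and take limits over the free presentations of $G$.
\begin{itemize}
\item[(a)] For every $G$, $\ilimit H_n(\Phi)$ is a torsion group.
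\item[(b)] Let $p$ be any prime dividing $n$. If $G$ has no element of order $p$, there are natural isomorphisms
$$
t_pH_n(\Phi)\simeq t_p\ilimit H_n(\Phi)\simeq\bigoplus_iH_{n+i}(G,\Z/p)^{\oplus a_i(n,p)}.
$$
\item[(c)] If $G$ is torsion-free, then $H_n(\Phi)$ is the direct sum of $\ilimit H_n(\Phi)$ and a free abelian group.
\end{itemize}
\end{theorem}

Thus there is never any $2$-torsion in odd degrees. If $G$ has no involutions, the $2$-torsion is elementary abelian. Abbreviating $H_j(G,\Z/2)$ to $h_j$, the first cases are
$$
\begin{array}{c|cccc}
n&2&4&6&8\\ \hline
t_2H_n(\Phi)&h_4&h_6\oplus h_8&h_9\oplus h_{10}\oplus h_{12}&h_{10}\oplus h_{12}\oplus h_{13}\oplus h_{14}\oplus h_{16}.
\end{array}
$$
For odd $p$, the description of $t_pH_n(\Phi)$ is that of \cite{KKS}, and Theorem \ref{th1} overlaps with \cite{Ku88}. What we claim as new is the case $p=2$, the identification with the limit in all degrees, and the proof by symmetric products.

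Finally, let $S_{r,d}$ be the free solvable group of rank $r$ and derived length $d$.

\begin{theorem}\label{th3}
For integers $r,d,n\geq2$,
$$
H_n(S_{r,d})\simeq\Z^{\oplus\aleph_0}\oplus\bigoplus_{p\mid n}(\Z/p)^{\oplus b_p},
$$
where $b_p=\sum_ia_i(n,p)\binom r{n+i}$ if $d=2$, and $b_p=\aleph_0$ if $d\geq3$.
\end{theorem}

Section 2 collects what we need about limits, polynomial functors and the additive group. Section 3 contains the lemmas on symmetric products and exterior powers. The three theorems are proved in Sections 4, 5 and 6.

\section{Preliminaries}

\subsection{Limits over free presentations}
Let $\mathcal E$ be the category of epimorphisms $F\twoheadrightarrow G$ with $F$ free. Its morphisms are the homomorphisms over $G$, and its coproducts are free products. For a functor $\mathcal F:\mathcal E\to{\sf Ab}$ and any object $c$, the limit $\ilimit\mathcal F$ is the equalizer of the two maps $\mathcal F(c)\to\mathcal F(c\sqcup c)$ (\cite{MP}, Lemma 4). Hence $\ilimit\mathcal F$ is a subgroup of $\mathcal F(c)$, and $\ilimit$ is left exact. The limit of a constant functor is its value. The limit is zero if $\mathcal F$ is \emph{monoadditive}, that is, if $\mathcal F(c)\oplus\mathcal F(c')\to\mathcal F(c\sqcup c')$ is always injective.

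Let $\mathfrak f$ and $\mathfrak g$ be the augmentation ideals of $\Z[F]$ and $\Z[G]$. Put $M:=R_{ab}$ and $P:=\Z[G]\otimes_{\Z[F]}\mathfrak f$. The module $P$ is free, and there is an exact sequence of functors on $\mathcal E$
\begin{equation}\label{rel}
0\to M\to P\to\mathfrak g\to0.
\end{equation}
The functor $P$ takes coproducts to direct sums. For $n\geq1$, the module $\Lambda^nP\oplus\Lambda^nP'$ is a direct summand of $\Lambda^n(P\oplus P')$. Therefore $(\Lambda^nP)_G\otimes\Q$ is monoadditive.

\subsection{Exterior and symmetric powers}
We write $\SP^j$ for the $j$th symmetric power of an abelian group. Call a subring $\Bbbk\subseteq\Q$ \emph{admissible} if the order of every finite subgroup of $G$ is invertible in $\Bbbk$. The ring $\Q$ is always admissible, and $\Z_{(p)}$ is admissible if $G$ has no element of order $p$.

\begin{lemma}\label{proj}
Let $\Bbbk$ be admissible, $A$ a free $\Z[G]$-module, $W$ a $\Z$-free $\Z[G]$-module and $j\geq1$. Then $\Lambda^jA\otimes W\otimes\Bbbk$ and $\SP^jA\otimes W\otimes\Bbbk$ are projective $\Bbbk[G]$-modules. If $G$ is torsion-free, then $\Lambda^jA$ is a free $\Z[G]$-module.
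\end{lemma}

\begin{proof}
Take a $\Z$-basis of $A$ permuted freely by $G$. The monomials of degree $j$ are permuted up to sign. The stabilizer of a monomial acts freely on its support, which is finite and non-empty, so the stabilizer is finite. Thus $\Lambda^jA$ and $\SP^jA$ are sums of modules induced from rank one modules over finite subgroups. Such modules become projective over $\Bbbk[G]$, and tensoring with $W$ preserves projectivity. If $G$ is torsion-free, all the stabilizers are trivial.
\end{proof}

We shall also use the d\'ecalage formula (\cite{Il}, I.4.3.2.1) in the following form.
\begin{quote}
\emph{Let $A$ be a degreewise free simplicial abelian group whose only non-zero homotopy group is a free abelian group $M$ in degree one. Then the only non-zero homotopy group of $\SP^jA$ is $\Lambda^jM$, in degree $j$.}
\end{quote}

\subsection{Cochains of the additive group}
Make $\Z[t]$ a Hopf algebra with $t$ primitive. A $\Z[t]$-comodule $W$ has the normalized cobar complex $C^i(W)=W\otimes(t\Z[t])^{\otimes i}$. For the regular comodule, its cohomology is $\Z$, concentrated in degree zero. For the trivial comodule $\Z$, let $C(n)$ be the part of weight $n$, where $t$ has weight one. It is a finite complex of finitely generated free abelian groups.

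The next computation is classical; it goes back to Cartan's work on $K(\Z,3)$. We include a proof that is valid for every prime.

\begin{lemma}\label{add}
Let $n\geq2$. The cohomology of $C(n)$ is finite. Its $p$-primary part is killed by $p$, and vanishes for $p>n$. If $p\mid n$, then $t_pH^i(C(n))\simeq(\Z/p)^{\oplus a_i(n,p)}$.
\end{lemma}

\begin{proof}
Work over $\Bbbk=\Z_{(p)}$. The complex $C(n)\otimes\Bbbk$ is dual to the weight $n$ part of the normalized bar complex of the divided power algebra $\Gamma$ on one generator $y$. That bar complex computes ${\rm Tor}^\Gamma(\Bbbk,\Bbbk)$.

Put $y_k=y^{(p^k)}$. Then $y_{k-1}^p=pu_ky_k$ with $u_k$ a unit, and the monomials in the $y_k$ with all exponents less than $p$ form a basis of $\Gamma$. Choose $l$ with $p^{l+1}>n$. In weights at most $n$, the algebra $\Gamma$ agrees with
$$
\Bbbk[y_0,\dots,y_l]/(y_{k-1}^p-pu_ky_k,\ 1\leq k\leq l).
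$$
The relations are monic in $y_0,\dots,y_{l-1}$ respectively, and form a regular sequence.

Tate's theorem (\cite{Ta}, Theorem 4) says the following. If $(y_i)$ and $(\rho_k)$ are regular sequences in a commutative noetherian ring $A$, and $\rho_k=\sum_ic_{ki}y_i$, then $A/(y_i)$ has a free resolution over $A/(\rho_k)$ with exterior generators $T_i$ of degree one, divided power generators $S_k$ of degree two, and $dT_i=y_i$, $dS_k=\sum_ic_{ki}T_i$. So, in weight $n$, ${\rm Tor}^\Gamma(\Bbbk,\Bbbk)$ is the homology of
$$
D=\Lambda[T_0]\otimes\bigotimes_{k=1}^l\bigl(\Lambda[T_k]\otimes\Gamma[S_k]\bigr),\qquad
d=p\partial,\quad\partial T_k=0,\quad\partial S_k^{(j)}=-u_kT_kS_k^{(j-1)}.
$$
Here $T_k$ and $S_k$ have weight $p^k$.

Each factor with $k\geq1$ is $\partial$-exact in positive weights. So $(D,\partial)$ is exact, hence split exact, in weight $n\geq2$. The weight $n$ part of $(D,d)$ is therefore a direct sum of complexes $\Bbbk\xrightarrow{p}\Bbbk$. Suppose that $c_i$ of them lie in degrees $i,\,i-1$. Dualizing gives $H^i(C(n))\otimes\Bbbk\simeq(\Z/p)^{\oplus c_i}$.

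Counting ranks, $(1+x^{-1})\sum_ic_ix^i$ is the coefficient of $z^n$ in $1+xz$ times the product in \eqref{gen}. This coefficient is zero if $p>n$. If $p\mid n$, the term $xz$ does not contribute to it, and so $c_i=a_i(n,p)$.
\end{proof}

\section{Symmetric products and exterior powers}

Let $X$ be the Cayley graph of $G$ with respect to a basis of $F$. We view it as a one-dimensional simplicial set with a free $G$-action. The simplicial abelian group $\Z[X]$ has $\pi_0=\Z$, $\pi_1=H_1(X)=M$, and no other homotopy. Let $A_m\subset\Z[X]$ consist of the chains whose coefficients add up to $m$. This is a $G$-invariant component of $\Z[X]$. Having fixed a vertex $x_0$, we identify it (not equivariantly) with $A_0$ by subtracting $mx_0$. Thus $A_m$ is a $K(M,1)$, and $H_j(A_m)=\Lambda^jM$.

The inclusion $X\to A_1$ is equivariant and induces the abelianization map $R\to M$ on fundamental groups. The Borel construction of $X$ is a $K(F,1)$. Comparing the two fibrations over $BG$, we see that the Borel construction of $A_1$ is a $K(\Phi,1)$.

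Fix a prime $p$, put $\Bbbk=\Z_{(p)}$, and let $K$ be the chain complex of $A_1$ with coefficients in $\Bbbk$. For a $\Bbbk[G]$-module $B$ we then have
$$
H_*(\Phi,B)={\rm Tor}_*^{\Bbbk[G]}(B,K).
$$
The spectral sequence \eqref{ss} comes from the canonical truncations $K_m:=\tau_{\leq m}K$, which retain the homology in degrees at most $m$.

The next lemma is the main step. It combines an analogue of the Abel--Jacobi map with the familiar device, due to Lieberman, of multiplying by an integer on a torus. No assumption on $G$ is needed.

\begin{lemma}\label{main}
If $m\geq1$ and $p\nmid m$, then $K_m$ is isomorphic, in the derived category of $\Bbbk[G]$-modules, to a complex of projective modules lying in degrees $0,\dots,m$.
\end{lemma}

\begin{proof}
Let $X^{(m)}=X^m/\Sigma_m$ be the $m$th symmetric product. Consider the equivariant maps
$$
X^{(m)}\xrightarrow{\ \alpha\ }A_m\xleftarrow{\ \mu\ }A_1,\qquad
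\alpha(x_1,\dots,x_m)=x_1+\dots+x_m,\quad\mu(a)=ma.
$$
The map $\mu$ induces multiplication by $m^j$ on $H_j=\Lambda^jM$. It is therefore an isomorphism on homology with coefficients in $\Bbbk$.

Since $\Z[X]=\Z x_0\oplus A_0$, we have
$$
\Z[X^{(m)}]=\SP^m(\Z[X])=\bigoplus_{j=0}^mx_0^{m-j}\,\SP^j(A_0).
$$
By d\'ecalage, the $j$th summand has homotopy only in degree $j$. The map $X^{(m)}\to X^{(m+1)}$ which adds $x_0$ induces multiplication by $x_0$, that is, the inclusion of the summands with $j\leq m$. Hence $X^{(m)}$ has no homology above degree $m$, and $X^{(m)}\to X^{(\infty)}$ is an isomorphism on homology in degrees at most $m$. The Dold--Thom theorem \cite{DT} states that $X^{(\infty)}\to A_0$ is a weak equivalence for connected $X$. So $\alpha$ is an isomorphism on homology in degrees at most $m$. It follows that $K_m$ is isomorphic in the derived category to the normalized chain complex of $X^{(m)}$ over $\Bbbk$.

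This complex lies in degrees $0,\dots,m$, because $X^m$ has dimension $m$. Its terms are permutation modules. A simplex of $X^{(m)}$ is a multiset of $m$ simplices of $X$. Its stabilizer acts freely on the support of this multiset and preserves multiplicities, so the order of the stabilizer divides $m$. As $m$ is invertible in $\Bbbk$, all the terms are projective.
\end{proof}

We turn to exterior powers of $M$. Their homology, and its relation to symmetric powers of $\mathfrak g$, were studied in \cite{HS}, \cite{KKS} and \cite{St95}, and the first reduction below is taken from that work. We regard $C(n)$ as a complex of trivial $G$-modules, with $C^i$ in homological degree $-i$.

\begin{lemma}\label{ext}
Let $\Bbbk$ be admissible and $n\geq1$. There are a natural exact sequence
$$
0\to H_n(G,C(n)\otimes\Bbbk)\to(\Lambda^nM)_G\otimes\Bbbk\to(\Lambda^nP)_G\otimes\Bbbk
$$
and natural isomorphisms $H_i(G,\Lambda^nM)\otimes\Bbbk\simeq H_{n+i}(G,C(n)\otimes\Bbbk)$ for $i\geq1$.
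\end{lemma}

\begin{proof}
Tensor all modules with $\Bbbk$. The sequence \eqref{rel} gives the Koszul complex
$$
0\to\Lambda^nM\to\Lambda^nP\to\Lambda^{n-1}P\otimes\mathfrak g\to\dots\to P\otimes\SP^{n-1}\mathfrak g\to\SP^n\mathfrak g\to0.
$$
It is exact, since \eqref{rel} splits over $\Z$. By Lemma \ref{proj}, its $n$ inner terms are projective. Dimension shifting gives both assertions with $\SP^n\mathfrak g$ in place of $C(n)$. It remains to show that
\begin{equation}\label{shift}
H_q(G,C(n))\simeq H_q(G,\SP^n\mathfrak g),\qquad q\geq1.
\end{equation}

Let $W=\bigoplus_j\SP^j(\Z[G])$ be the polynomial ring on variables $v_g$, $g\in G$. The ring map $v_g\mapsto v_g\otimes1+1\otimes t$ makes $W$ a $\Z[t]$-comodule, and it commutes with the action of $G$. If we forget this action, then
$$
W=\Bigl(\bigoplus_j\SP^j\mathfrak g\Bigr)\otimes\Z[v_1],
$$
where the first factor is a trivial comodule and the second is the regular one. Hence the part $Y$ of total weight $n$ in $C^*(W)$ is a finite complex of $G$-modules whose only cohomology is $\SP^n\mathfrak g$, in degree zero.

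The constants in $W$ give a subcomplex $C(n)\subset Y$. The terms of $Y/C(n)$ are sums of modules $\SP^j(\Z[G])$ with $j\geq1$. They are projective by Lemma \ref{proj}, and lie in non-positive homological degrees. So $H_q(G,Y/C(n))=0$ for $q\geq1$, and \eqref{shift} follows.
\end{proof}

\section{Proof of Theorem \ref{th1}}

Localization is exact and commutes with homology. We may therefore fix $p$, put $\Bbbk=\Z_{(p)}$, and assume that $B$ is a $\Bbbk[G]$-module. For a complex $L$, write $\mathcal H_q(L)={\rm Tor}_q^{\Bbbk[G]}(B,L)$. Set $K_{-1}=0$. By Lemma \ref{main},
\begin{equation}\label{van}
\mathcal H_q(K_m)=0\qquad\text{if }p\nmid m\text{ and }q>m.
\end{equation}
The fibre of $K\to K_n$ has homology only in degrees greater than $n$. Hence $H_n(\Phi,B)=\mathcal H_n(K_n)$.

\medskip\noindent
(a) Take $B=\Bbbk$. Represent $K_n$ by a complex $Q$ of projectives in degrees $0,\dots,n$. Then $H_n(\Phi,\Bbbk)$ is the kernel of $(Q_n)_G\to(Q_{n-1})_G$. The module $(Q_n)_G$ is projective over $\Bbbk$, so this kernel is torsion-free.

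\medskip\noindent
(b) For $j\geq1$, the triangle $(\Lambda^jM\otimes\Bbbk)[j]\to K_j\to K_{j-1}$ gives exact sequences
\begin{equation}\label{tri}
\mathcal H_{i+j+1}(K_{j-1})\to E^2_{i,j}\to\mathcal H_{i+j}(K_j)\to\mathcal H_{i+j}(K_{j-1}).
\end{equation}
Take $B=\Bbbk$, $i=0$ and $j=n$. The outer terms vanish by \eqref{van}. The middle arrow is the edge map, which is therefore an isomorphism.

\medskip\noindent
(c) If $p$ divides neither $j$ nor $j-1$, then \eqref{van} and \eqref{tri} give $E^2_{i,j}=0$ for $i\geq1$.

The remaining rows come in pairs $j,\,j+1$ with $p\mid j$. Let $L$ be the fibre of $K_{j+1}\to K_{j-1}$. Since $p\nmid j\pm1$, it follows from \eqref{van} that $\mathcal H_q(L)=0$ for $q>j+1$. The complex $L$ has homology only in degrees $j$ and $j+1$, so there are exact sequences
$$
\mathcal H_{i+j}(L)\to E^2_{i,j}\xrightarrow{\ d_2\ }E^2_{i-2,j+1}\to\mathcal H_{i+j-1}(L).
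$$
Thus this $d_2$ is injective for $i\geq2$ and surjective for $i\geq3$. Hence $E^3_{i,j}=0$ for $i\geq2$, and $E^3_{i,j+1}=0$ for $i\geq1$. This proves (c). $\Box$

\section{Proof of Theorem \ref{th2}}

Let $T\subseteq H_n(\Phi)$ be the torsion subgroup, regarded as a functor on $\mathcal E$. By Theorem \ref{th1}(a), $T=\bigoplus_{p\mid n}t_pH_n(\Phi)$.

\medskip\noindent
(a) Theorem \ref{th1}(b), for any prime not dividing $n-1$, gives a natural isomorphism $H_n(\Phi)\otimes\Q\simeq(\Lambda^nM)_G\otimes\Q$. The complex $C(n)\otimes\Q$ is acyclic by Lemma \ref{add}. So Lemma \ref{ext}, with $\Bbbk=\Q$, gives an exact sequence of functors
\begin{equation}\label{mono}
0\to T\to H_n(\Phi)\to(\Lambda^nP)_G\otimes\Q.
\end{equation}
The last functor is monoadditive, and so its limit is zero. By left exactness,
\begin{equation}\label{lim}
\ilimit H_n(\Phi)=\ilimit T=\bigoplus_{p\mid n}\ilimit t_pH_n(\Phi).
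\end{equation}
In particular, this is a torsion group.

\medskip\noindent
(b) The ring $\Bbbk=\Z_{(p)}$ is admissible, and $p\nmid n-1$. Theorem \ref{th1}(b) and Lemma \ref{ext} give a natural exact sequence
$$
0\to H_n(G,C(n)\otimes\Bbbk)\to H_n(\Phi)\otimes\Bbbk\to(\Lambda^nP)_G\otimes\Bbbk.
$$
The right-hand term is torsion-free by Lemma \ref{proj}.

A bounded complex of free modules over a principal ideal domain is quasi-isomorphic to its cohomology. Fix such a quasi-isomorphism for $C(n)\otimes\Bbbk$; the choice does not involve $G$. By Lemma \ref{add}, the left-hand term is then naturally isomorphic to
$$
\bigoplus_iH_{n+i}(G,\Z/p)^{\oplus a_i(n,p)}.
$$
This group is killed by $p$, so it is exactly $t_pH_n(\Phi)$. It is also a constant functor on $\mathcal E$, and hence equals its own limit. Together with \eqref{lim}, this proves (b).

\medskip\noindent
(c) Now (b) applies to every prime dividing $n$, so $T=\ilimit H_n(\Phi)$. It remains to show that $H_n(\Phi)/T$ is free abelian.

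The cokernel of $(\Lambda^nM)_G\to H_n(\Phi)$ is killed by some positive integer $N$. For $n=2$, it is zero by Theorem \ref{th1}(b). For $n\geq3$, it is a subquotient of $H_1(G,\Lambda^{n-1}M)$ by Theorem \ref{th1}(c). By Lemmas \ref{add} and \ref{ext}, this last group is killed by the product of the primes less than $n$.

The embedding of $H_n(\Phi)/T$ given by \eqref{mono} therefore takes values in $\frac1N(\Lambda^nP)_G$. This is a free abelian group by Lemma \ref{proj}. Hence so is $H_n(\Phi)/T$. $\Box$

\section{Proof of Theorem \ref{th3}}

Take $F$ of rank $r$ and $G=S_{r,d-1}$, so that $\Phi=S_{r,d}$. Free solvable groups are residually torsion-free nilpotent \cite{Gr}. Thus $G$ is torsion-free and has a bi-invariant total order, and Theorem \ref{th2} applies.

We first show that the countable group $H_n(\Phi)$ has infinite rank. By \eqref{mono}, it suffices to show that the image of $(\Lambda^nM)_G$ in $(\Lambda^nP)_G$ has infinite rank. Choose a non-zero element of $M$, and a coordinate projection $P\to\Z[G]$ which sends it to some $a\neq0$. The image of $(\Lambda^nM)_G$ in $(\Lambda^n\Z[G])_G$ contains the classes of all the elements
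$$
w=g_1a\wedge\dots\wedge g_na,\qquad g_i\in G.
$$
The group $(\Lambda^n\Z[G])_G$ is free abelian on the $G$-orbits of the tuples $x_1<\dots<x_n$. Call $x_1^{-1}x_n$ the \emph{width} of such an orbit.

Let $s$ and $s'$ be the least and the greatest element in the support of $a$. Choose the $g_i$ so that $g_is'<g_{i+1}s$ for all $i$. Then every term in the expansion of $w$ is an increasing tuple. The greatest width which occurs is $s^{-1}g_1^{-1}g_ns'$, and it is attained precisely by the terms with $x_1=g_1s$ and $x_n=g_ns'$. Distinct tuples with the same first entry lie in distinct orbits, so these terms do not cancel. As $g_n$ runs through an infinite increasing sequence, the greatest widths are all different. The corresponding classes are therefore linearly independent.

By Theorems \ref{th1}(a) and \ref{th2}, the asserted decomposition now holds with
$$
b_p=\sum_ia_i(n,p)\dim H_{n+i}(G,\Z/p).
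$$
If $d=2$, then $G=\Z^r$ and the dimensions are $\binom r{n+i}$. If $d\geq3$, what we have proved applies to $G$ itself. It shows that $H_j(G)$ has a free summand of infinite rank for each $j\geq2$, so every dimension in the sum is $\aleph_0$. Since $f_{n,p}\neq0$ by \eqref{gen}, we get $b_p=\aleph_0$. $\Box$

\bigskip\noindent
{\bf Remark.} Let $n$ be even, and let $\nu(n)$ be the number of ones in its binary expansion. By \eqref{gen}, the lowest power of $x$ in $f_{n,2}$ is $x^{\nu(n)+1}$. Hence $H_n(S_{r,2})$ has $2$-torsion if and only if $r\geq n+\nu(n)+1$. For $n=2$ this is the known condition $r\geq4$.

\bigskip\noindent
{\bf Remark.} If $p\mid n$ and $G$ has elements of order $p$, our results only reduce $t_pH_n(\Phi)$ to $t_p(\Lambda^nM)_G$. In that case there can be no general formula in terms of $G$ alone. For example, let $G=\Z/2$, and let $F$ have rank $r$, with all generators but one mapping to the identity. Then $M\simeq\Z\oplus\Z[G]^{r-1}$, and the torsion subgroup of $H_2(\Phi)=(\Lambda^2M)_G$ is $(\Z/2)^{r-1}$. The limit is zero, as the case $r=1$ shows.

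\end{document}
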